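# A short proof of essential m-dissipativity for degenerate infinite dimensional stochastic Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenhuth and Grothaus proved that the Kolmogorov operator of a degenerate infinite dimensional stochastic Hamiltonian system with multiplicative noise is essentially m-dissipative on $L^2(\mu^\Phi)$, for potentials $\Phi$ whose gradient need not be bounded or Lipschitz. The difficulty lies in a dimension-free $L^4$ gradient estimate, which they reach through three successive a priori estimates. We obtain it from a single identity of Bernstein type. The proof uses fewer hypotheses and, in particular, no third derivatives of the approximating potentials. The same identity allows us to dispense with a solvability assumption that was left as a conjecture in their application to reaction-diffusion equations.

## 1. Introduction

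This article concerns the stochastic Hamiltonian system

$$
\begin{aligned}
dX_t&=K_{21}Q_2^{-1}Y_t\,dt,\\
dY_t&=\Big(\sum_i\partial_{e_i}K_{22}(Y_t)e_i-K_{22}(Y_t)Q_2^{-1}Y_t-K_{12}\big(Q_1^{-1}X_t+D\Phi(X_t)\big)\Big)dt+\sqrt{2K_{22}(Y_t)}\,dW_t
\end{aligned}
$$

on a product $W=U\times V$ of real separable Hilbert spaces. Here $Q_1,Q_2$ are the covariances of Gaussian measures $\mu_1,\mu_2$, the operators $K_{12}$ and $K_{21}=K_{12}^*$ couple position and velocity, and $K_{22}$ is a variable diffusion coefficient. The equilibrium is $\mu^\Phi=e^{-\Phi}\mu_1\otimes\mu_2$.

The Kolmogorov operator $L^\Phi$ of the system is dissipative on the space $\mathcal FC_b^\infty$ of smooth bounded cylinder functions. By the Lumer–Phillips theorem, it is essentially m-dissipative once

$$
(\lambda-L^\Phi)(\mathcal FC_b^\infty)\ \text{ is dense in }L^2(\mu^\Phi)\ \text{ for some }\lambda>0. \tag{1.1}
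$$

For finite dimensional results of this kind see [3, 4, 6]. In infinite dimensions, potentials with bounded gradient were treated in [9] for additive noise and in [2] for multiplicative noise. Eisenhuth and Grothaus [10, Theorem 4.4] covered unbounded, non-Lipschitz gradients. Their theorem is the basis of the hypocoercivity result and of the construction of the process in [10].

Their proof replaces $\Phi$ by finitely based potentials $\Phi_n^m$, solves $\lambda f-L^{\Phi_n^m}f=g$, and controls the error by an $L^4$ bound for the velocity gradient of $f$. This use of $L^4$ bounds goes back to [6, 7, 15]. In [10, Lemmas 4.1–4.3] the bound takes three stages. The position gradient is estimated first, by an integration by parts that introduces third derivatives of the potential. Second velocity derivatives are estimated next. Finally, an interpolation inequality is proved in each coordinate and summed.

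We keep the approximation scheme and the concluding Hölder inequality of [10], and replace the three stages by the identity

$$
\int L^{\Phi_n^m}\big((1+f^2)\,|Zf|^2\big)\,d\mu^{\Phi_n^m}=0, \tag{1.2}
$$

where $Z$ is a weighted gradient in both variables. The convexity of the factor $1+f^2$ produces the positive term $|Zf|^2\|K_{22}^{1/2}D_2f\|^2$. This term absorbs the contribution of the Hessian of the potential, and it also dominates the fourth power that has to be estimated.

Applying the operator to a squared gradient times a function of the solution is Bernstein's method [1, 13]; for an integral form see [14]. Weighting position and velocity derivatives differently is familiar from hypocoercivity [16]. Our contribution is to apply these devices to the present problem. The results are as follows.

- We prove [10, Theorem 4.4] in full, without using any result of [10] (Theorem 4.4).
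- Two of the seven inequalities assumed in [10] are dropped, and a third is replaced by a pointwise consequence (Lemma 4.1).
- Solvability of the approximating resolvent equations with one common $\lambda$ may be replaced by solvability of the approximating Cauchy problems (Proposition 5.1). This supplement is not needed for the main theorem.

## 2. Preliminaries

Let $\mu_1,\mu_2$ be centred non-degenerate Gaussian measures on $U,V$. Their covariances $Q_1,Q_2$ have orthonormal eigenbases $(d_i),(e_i)$ with decreasing eigenvalues $(\lambda_{1,i}),(\lambda_{2,i})$. We write $u_i=(u,d_i)$ and $v_i=(v,e_i)$. Let $U_n,V_n$ be the spans of the first $n$ basis vectors, and let $P_n$ denote either orthogonal projection. Put $U_\infty=\bigcup_nU_n$ and $V_\infty=\bigcup_nV_n$.

The space $\mathcal FC_b^k(n)$ consists of the $C_b^k$ functions of $(P_nu,P_nv)$, and $\mathcal FC_b^k=\bigcup_n\mathcal FC_b^k(n)$. The gradients in $u$ and $v$ are $D_1$ and $D_2$. We use three standard facts.

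- $\mathcal FC_b^\infty$ is dense in $L^2$ of every finite Borel measure on $W$.
- $\int e^{s\|u\|^2}d\mu_1<\infty$ for $s<1/(2\lambda_{1,1})$, see [5, Proposition 1.13].
- If $A$ is densely defined and dissipative, and $\lambda-A$ has dense range for some $\lambda>0$, then its closure $\bar A$ generates a strongly continuous contraction semigroup. This semigroup is the strong limit $T_t=\lim_{k\to\infty}(1-\frac tk\bar A)^{-k}$, see [11, Theorem II.3.15 and Corollary III.5.5].

As in [10], the potential $\Phi:U\to[0,\infty]$ satisfies $\int e^{-\Phi}d\mu_1=1$ and belongs to $W^{1,2}_{Q_1^\theta}(U;\mu_1)$ for some $\theta\ge0$. This is the domain of the closure of $Q_1^\theta D$ in $L^2(\mu_1)$. In particular, there are $C_b^1$ cylinder functions $\Phi_k$ such that $\Phi_k\to\Phi$ and $\partial_{d_i}\Phi_k\to\partial_{d_i}\Phi$ in $L^2(\mu_1)$ for every $i$. We set $P_nD\Phi=\sum_{i\le n}\partial_{d_i}\Phi\,d_i$.

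Call $\Psi:U\to\mathbb R$ *regular* if it depends on finitely many coordinates, is bounded below, and is $C^2$ with bounded Hessian. Throughout, $\Psi$ is either regular or equal to $\Phi$, and $\mu^\Psi$ is the probability measure proportional to $e^{-\Psi}\mu_1\otimes\mu_2$.

**Lemma 2.1.** *For $f\in\mathcal FC_b^1$ and $i\in\mathbb N$,*

$$
\int\partial_{d_i}f\,d\mu^\Psi=\int(\lambda_{1,i}^{-1}u_i+\partial_{d_i}\Psi)f\,d\mu^\Psi,\qquad
\int\partial_{e_i}f\,d\mu^\Psi=\int\lambda_{2,i}^{-1}v_if\,d\mu^\Psi .
$$

*Proof.* The second formula is one dimensional Gaussian integration by parts. For regular $\Psi$ the first is the same rule applied to $fe^{-\Psi}$. For $\Psi=\Phi$, choose $\eta\in C_b^2(\mathbb R)$ equal to $e^{-t}$ on $[0,\infty)$, apply the rule to $f\eta(\Phi_k)$, and let $k\to\infty$. ∎

For $F=\sum_{i\le n}F_ie_i$ with $F_i\in\mathcal FC_b^1$, define $\operatorname{div}F=\sum_i(\partial_{e_i}F_i-\lambda_{2,i}^{-1}v_iF_i)$. Lemma 2.1 gives

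$$
\int f\operatorname{div}F\,d\mu^\Psi=-\int(D_2f,F)\,d\mu^\Psi,\qquad f\in\mathcal FC_b^1. \tag{2.1}
$$

## 3. The Kolmogorov operator

Let $K_{12}:U\to V$ be bounded and linear, and let $K_{21}=K_{12}^*$. For $v\in V$, let $K_{22}(v)$ be bounded, symmetric and positive definite on $V$. We usually write $K$ for $K_{22}(v)$. We assume that each map $v\mapsto K_{22}(v)e_i$ lies in $C_b^2(V;V)$; in [10] this is part of Item App($\Phi2$).

The coefficients have the block structure of [10]: for infinitely many $n$, called *block indices*, and all $v\in V$,

$$
K_{12}U_n\subseteq V_n,\quad K_{21}V_n\subseteq U_n,\quad K_{22}(v)V_n\subseteq V_n,\quad K_{22}(v)|_{V_n}=K_{22}(P_nv)|_{V_n}.
$$

For $f\in\mathcal FC_b^2$, the Kolmogorov operator with potential $\Psi$ is

$$
L^\Psi f=\operatorname{div}(KD_2f)+(v,Q_2^{-1}K_{12}D_1f)-(Q_1^{-1}u+D\Psi,K_{21}D_2f). \tag{3.1}
$$

All pairings are finite sums of coordinates, and the finitely many coefficients involved lie in $L^2(\mu^\Psi)$. With $\Gamma(f,h)=(KD_2f,D_2h)$, the product and chain rules read

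$$
L^\Psi(fh)=fL^\Psi h+hL^\Psi f+2\Gamma(f,h),\qquad
L^\Psi\eta(f)=\eta'(f)L^\Psi f+\eta''(f)\Gamma(f,f). \tag{3.2}
$$

**Lemma 3.1.** *For $f\in\mathcal FC_b^2$,*

$$
\int L^\Psi f\,d\mu^\Psi=0,\qquad \int fL^\Psi f\,d\mu^\Psi=-\int\Gamma(f,f)\,d\mu^\Psi\le0 .
$$

*Proof.* The divergence in (3.1) has integral zero by (2.1). By Lemma 2.1, each of the two pairings has integral $\sum_{i,j}(K_{12}d_i,e_j)\int\partial_{d_i}\partial_{e_j}f\,d\mu^\Psi$, so they cancel. The second formula is the first one applied to $f^2$. ∎

**Lemma 3.2.** *Let $n$ be a block index, $\Psi=\Psi\circ P_n$ regular, $\lambda>0$ and $f\in\mathcal FC_b^3$. If $(\lambda-L^\Psi)f$ depends only on $(P_nu,P_nv)$, then $f\in\mathcal FC_b^3(n)$.*

*Proof.* Integrating out the coordinates of index greater than $n$ gives the conditional expectation $\bar f\in\mathcal FC_b^3(n)$ of $f$ under $\mu^\Psi$. By the block structure, $(\lambda-L^\Psi)(f-\bar f)$ depends only on $(P_nu,P_nv)$. It is therefore orthogonal to $f-\bar f$, and Lemma 3.1 gives $\lambda\int(f-\bar f)^2d\mu^\Psi\le0$. By continuity, $f=\bar f$. ∎

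## 4. Essential m-dissipativity

We work under the following weakening of Assumption App($\Phi$) of [10].

**Assumption App\*($\Phi$).** There are functions $\Phi_n^m:U\to\mathbb R$, $n,m\in\mathbb N$, with these properties.

**(A1)** $\Phi_n^m=\Phi_n^m\circ P_n$.

**(A2)** $\Phi_n^m$ is $C^2$ with bounded Hessian.

**(A3)** There is $\lambda>0$ such that, for all $n,m$ and $g\in\mathcal FC_b^\infty$, the equation $\lambda f-L^{\Phi_n^m}f=g$ has a solution $f\in\mathcal FC_b^3$ with $\|f\|_\infty\le\|g\|_\infty/\lambda$.

**(A4)** There are $\alpha,\beta,\gamma\ge0$ and $\kappa>1$ such that, for all $n,m$, $v\in V$, $\zeta\in U_\infty$ and $\xi\in V_\infty$,

$$
\int\sum_i\lambda_{1,i}^\alpha\|K^{-1/2}K_{12}D\partial_{d_i}\Phi_n^m\|^2\,d\mu^{\Phi_n^m}\le\kappa, \tag{A4a}
$$

$$
\|Q_1^{\alpha/2-1}K_{21}\xi\|\le\kappa\|K^{1/2}\xi\|, \tag{A4b}
$$

$$
\|Q_2^{\beta/2-1}K\xi\|+\Big(\sum_i\lambda_{2,i}^\beta\|K^{-1/2}(\partial_{e_i}K)\xi\|^2\Big)^{1/2}\le\kappa\|K^{1/2}\xi\|, \tag{A4c}
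$$

$$
\|Q_2^{\beta/2-1}K_{12}\zeta\|\le\kappa\|Q_1^{\alpha/2}\zeta\|, \tag{A4d}
$$

$$
\|Q_2^\gamma\xi\|^4\le\kappa\|Q_2^{\beta/2}\xi\|^2\|K^{1/2}\xi\|^2. \tag{A4e}
$$

**(A5)** For some $p\in(4,\infty)$,

$$
\lim_{n\to\infty}\lim_{m\to\infty}\int\|Q_2^{-\gamma}K_{12}(D\Phi_n^m-P_nD\Phi)\|^p\,d\mu^{\Phi_n^m}=0 .
$$

Moreover, with $q=2p/(p-4)$, there are $c_1,c_2\in\mathbb R$ and $c_3<1/(2\lambda_{1,1})$ such that, for all $n,m,u$,

$$
c_1\le\Phi_n^m(u),\qquad (q-1)\Phi_n^m(u)\le c_2+c_3\|u\|^2+q\Phi(u).
$$

Assumption App($\Phi$) contains every one of these conditions except (A4e). It states (A4b)–(A4d) for $\zeta=D_1f$ and $\xi=D_2f$ with $f\in\mathcal FC_b^\infty$, which is equivalent because the gradient at a given point can be prescribed. It also requires bounded third derivatives of $\Phi_n^m$ and two further inequalities, [10, (4.1) and (4.7)], none of which we use. In place of (A4e) it demands, for all $f\in\mathcal FC_b^\infty$,

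$$
\Big(\sum_i\lambda_{2,i}^{2\gamma}\|\partial_{e_i}^2f\|_{L^2(\mu^{\Phi_n^m})}\Big)^2\le\kappa\int\sum_i\lambda_{2,i}^\beta\|K^{1/2}D_2\partial_{e_i}f\|^2\,d\mu^{\Phi_n^m}. \tag{4.1}
$$

**Lemma 4.1.** *Inequality (4.1) implies (A4e). Hence App($\Phi$) implies App\*($\Phi$).*

*Proof.* We use the usual test with oscillating functions. Let $N$ be a block index, $0\ne\xi\in V_N$ and $\chi\in C_c^\infty(V_N)$. Put $f=t^{-2}\chi(P_Nv)\cos t(\xi,v)$. As $t\to\infty$,

$$
\partial_{e_i}\partial_{e_j}f=-\xi_i\xi_j\,\chi\cos t(\xi,v)+O(1/t)
$$

uniformly. By the Riemann–Lebesgue lemma, the factor $\cos^2t(\xi,v)$ in the integrals of (4.1) may be replaced by $\frac12$ in the limit. Thus

$$
\|Q_2^\gamma\xi\|^4\int\chi^2\,d\mu_2\le\kappa\|Q_2^{\beta/2}\xi\|^2\int\chi^2\,(K\xi,\xi)\,d\mu_2 .
$$

Since $\chi$ is arbitrary and $(K\xi,\xi)$ is a continuous function of $P_Nv$, (A4e) follows. ∎

For the next two lemmas, assume App\*($\Phi$) without (A3) and let $\lambda>0$. Fix a block index $n$ and any $m$, and abbreviate $\Psi=\Phi_n^m$, $L=L^\Psi$ and $\nu=\mu^\Psi$. Set $\delta=\kappa^{-1}\min\{1,\lambda/4\}$ and define $Z=(Z_1,\dots,Z_{2n})$ by

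$$
Z_i=\lambda_{1,i}^{\alpha/2}\partial_{d_i},\qquad Z_{n+i}=\delta\lambda_{2,i}^{\beta/2}\partial_{e_i},\qquad 1\le i\le n .
$$

For $f\in\mathcal FC_b^3(n)$ put

$$
z=Zf,\qquad a=K^{1/2}D_2f,\qquad b_j=K^{-1/2}(Z_jK)D_2f .
$$

We write $|\cdot|$ for the Euclidean norms on $\mathbb R^{2n}$, $V_n$ and $(V_n)^{2n}$. By (A4e),

$$
\|Q_2^\gamma D_2f\|^4\le\kappa\delta^{-2}|z|^2|a|^2, \tag{4.2}
$$

so the quantity to estimate is $\int|z|^2|a|^2d\nu$.

**Lemma 4.2.** *We have $Z_jLf=Lz_j+\operatorname{div}(K^{1/2}b_j)+r_j$, where*

$$
|b|\le|a|,\qquad |r|\le h|a|+\tfrac\lambda4|z|,
$$

*and $h\ge0$ is a function with $\int h^2d\nu\le9\kappa^2$.*

*Proof.* Differentiate (3.1), using $\partial_{e_i}\operatorname{div}F=\operatorname{div}\partial_{e_i}F-\lambda_{2,i}^{-1}F_i$. This gives the formula, with

$$
\begin{aligned}
r_i&=-(Q_1^{\alpha/2-1}K_{21}D_2f,d_i)-\lambda_{1,i}^{\alpha/2}(K^{-1/2}K_{12}D\partial_{d_i}\Psi,a),\\
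r_{n+i}&=\delta\,\big(Q_2^{\beta/2-1}(K_{12}D_1f-KD_2f),e_i\big).
\end{aligned}
$$

Let $H\ge0$ be the square root of the integrand in (A4a). Then (A4b)–(A4d) give $|b|\le\delta\kappa|a|$ and

$$
|r|\le(\kappa+H)|a|+\delta\kappa(|z|+|a|).
$$

Take $h=H+\kappa+1$ and recall that $\delta\kappa=\min\{1,\lambda/4\}$ and $\int H^2d\nu\le\kappa$. ∎

**Lemma 4.3.** *Let $f\in\mathcal FC_b^3(n)$ with $|f|\le\frac14$. Put $g=\lambda f-Lf$ and $\omega=1+f^2$. Then*

$$
\int\Big(\tfrac{3\lambda}4\omega|z|^2+\tfrac14|z|^2|a|^2\Big)d\nu\le72\kappa^2+\int\Big(\omega\,z\cdot Zg+|z|^2fg+2|a|^2\Big)d\nu. \tag{4.3}
$$

*If also $|g|\le\lambda/4$, then*

$$
\int\|Q_2^\gamma D_2f\|^4\,d\nu\le4\kappa\delta^{-2}\Big(72\kappa^2+\frac\lambda8+\frac1\lambda\|Zg\|_\infty^2\Big). \tag{4.4}
$$

*Proof.* Put $y_j=K^{1/2}D_2z_j$. By (3.2),

$$
\tfrac12L(\omega|z|^2)=\omega\,z\cdot Lz+\omega|y|^2+|z|^2fLf+|z|^2|a|^2+4f\sum_jz_j(a,y_j).
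$$

Since $\omega|z|^2\in\mathcal FC_b^2$, this has integral zero by Lemma 3.1. Insert $Lf=\lambda f-g$ and, from Lemma 4.2,

$$
Lz_j=\lambda z_j-Z_jg-r_j-\operatorname{div}(K^{1/2}b_j).
$$

Remove the divergence by (2.1), noting that $K^{1/2}D_2(\omega z_j)=\omega y_j+2fz_ja$. The result is

$$
\int\Big(\lambda(\omega+f^2)|z|^2+\omega|y|^2+|z|^2|a|^2\Big)d\nu=\int\Big(\omega\,z\cdot Zg+|z|^2fg+R\Big)d\nu, \tag{4.5}
$$

where

$$
R=\omega\,z\cdot r-\sum_j\Big(\omega(y_j,b_j)+2fz_j(a,b_j)+4fz_j(a,y_j)\Big).
$$

Lemma 4.2 and the bounds $|f|\le\frac14$ and $1\le\omega\le2$ give

$$
R\le\tfrac\lambda4\omega|z|^2+\omega|y||a|+|y||z||a|+\big(2h+\tfrac12|a|\big)|z||a| .
$$

By Young's inequality, the last three terms are at most

$$
\tfrac12\omega|y|^2+|a|^2,\qquad \tfrac12\omega|y|^2+\tfrac12|z|^2|a|^2,\qquad \tfrac14|z|^2|a|^2+8h^2+|a|^2,
$$

respectively. Substituting in (4.5) proves (4.3).

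Now let $|g|\le\lambda/4$. Then

$$
\omega\,z\cdot Zg+|z|^2fg\le\Big(\frac\lambda2+\frac\lambda{16}\Big)\omega|z|^2+\frac1\lambda|Zg|^2 .
$$

Lemma 3.1 gives $\int|a|^2d\nu\le\int fg\,d\nu\le\lambda/16$. So (4.4) follows from (4.3) and (4.2). ∎

**Theorem 4.4.** *Assume App\*($\Phi$), which holds in particular under App($\Phi$). Then $(L^\Phi,\mathcal FC_b^\infty)$ is essentially m-dissipative on $L^2(W;\mu^\Phi)$. The strongly continuous contraction semigroup $(T_t)_{t\ge0}$ generated by its closure is sub-Markovian and conservative.*

*Proof.* The operator is dissipative by Lemma 3.1, so we have to show (1.1). Take $\lambda$ from (A3), and let $\mathcal R$ be the closure of $(\lambda-L^\Phi)(\mathcal FC_b^\infty)$. Mollifying a function in $\mathcal FC_b^3$ approximates it uniformly together with its first two derivatives. Hence $\mathcal R$ contains $(\lambda-L^\Phi)(\mathcal FC_b^3)$.

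Let $n\to\infty$ through block indices. By (A5) we can choose $m=m(n)$ so that, with $\Psi=\Phi_n^m$ and $\nu=\mu^\Psi$,

$$
\varepsilon_n:=\|Q_2^{-\gamma}K_{12}(D\Psi-P_nD\Phi)\|_{L^p(\nu)}\longrightarrow0 .
$$

The density of $\mu^\Phi$ with respect to $\nu$ is $\rho=e^{\Psi-\Phi}\int e^{-\Psi}d\mu_1$. Again by (A5),

$$
\int\rho^q\,d\nu=\Big(\int e^{-\Psi}d\mu_1\Big)^{q-1}\int e^{(q-1)\Psi-q\Phi}d\mu_1\le e^{-(q-1)c_1}\int e^{c_2+c_3\|u\|^2}d\mu_1=:M^q<\infty .
$$

For $f\in\mathcal FC_b^3(n)$ we have $L^\Phi f-L^\Psi f=(K_{12}(D\Psi-P_nD\Phi),D_2f)$. Since $\frac1q+\frac2p+\frac12=1$, Hölder's inequality yields

$$
\|L^\Phi f-L^\Psi f\|_{L^2(\mu^\Phi)}\le M^{1/2}\,\varepsilon_n\,\|Q_2^\gamma D_2f\|_{L^4(\nu)}. \tag{4.6}
$$

Let $g\in\mathcal FC_b^\infty$ with $|g|\le\lambda/4$, and let $f_n$ be the solution from (A3), so that $|f_n|\le\frac14$. For large $n$ we have $g\in\mathcal FC_b^\infty(n)$, and therefore $f_n\in\mathcal FC_b^3(n)$ by Lemma 3.2. For such $n$, the right-hand side of (4.4) does not depend on $n$. By (4.6), $(\lambda-L^\Phi)f_n\to g$ in $L^2(\mu^\Phi)$. Thus $\mathcal R$ contains $g$ and, by scaling, all of $\mathcal FC_b^\infty$. This proves (1.1).

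The remaining assertions follow by the standard argument for diffusion operators (compare [8]). Write $L^\Phi$ also for the closure. Choose a smooth convex $\eta$ with bounded $\eta''$ such that $\eta'=0$ on $(-\infty,1]$ and $\eta'>0$ on $(1,\infty)$. By (3.2) and Lemma 3.1,

$$
\int\eta'(f)L^\Phi f\,d\mu^\Phi\le0
$$

for $f\in\mathcal FC_b^\infty$. As $\eta'$ is Lipschitz, the inequality extends to $D(L^\Phi)$.

Let $g\in L^2(\mu^\Phi)$ with $g\le1$, let $s>0$, and put $f=(1-sL^\Phi)^{-1}g$. Then $sL^\Phi f=f-g\ge f-1$, so $\int\eta'(f)(f-1)\,d\mu^\Phi\le0$. This forces $f\le1$. Iterating the resolvent gives $T_tg\le1$. If $g\ge0$, apply this to $-cg$ and let $c\to\infty$ to obtain $T_tg\ge0$.

Finally, $L^\Phi1=0$ gives $T_t1=1$. Lemma 3.1 extends to $\int L^\Phi f\,d\mu^\Phi=0$ on $D(L^\Phi)$, so $\mu^\Phi$ is invariant. ∎

## 5. The solvability assumption

Item (A3) requires the same $\lambda$ for all $n$ and $m$. The construction in [10, Remark 4.7] gives smooth solutions only for sufficiently large $\lambda$, with a threshold that may depend on $n$ and $m$. In the application to reaction-diffusion equations [10, Section 6], (A3) is therefore assumed as a conjecture. Inequality (4.3) shows that this uniformity is unnecessary.

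**Proposition 5.1.** *Theorem 4.4 remains true if (A3) is replaced by the following condition. For every block index $n$, every $m$ and every $g\in\mathcal FC_b^\infty(n)$, the problem*

$$
\partial_t\varphi_t=L^{\Phi_n^m}\varphi_t,\qquad\varphi_0=g,
$$

*has a solution $\varphi_t\in\mathcal FC_b^3(n)$, $t\ge0$, with $|\varphi_t|\le\|g\|_\infty$, whose space derivatives of orders zero to three are jointly continuous and bounded on bounded time intervals.*

*Proof.* Item (A3) was used only to prove (1.1). Take $\lambda=1$ and $g\in\mathcal FC_b^\infty$ with $|g|\le\frac14$. Let $n$ be large, and choose $m(n)$ as before.

The function $f_t=e^{-t}\varphi_t$ satisfies $f_t-Lf_t=-\partial_tf_t$. Since $ZLf_t$ is jointly continuous, $Z$ commutes with $\partial_t$ on $f_t$. Apply (4.3) to $f_t$. The first two terms of the integrand on the right add up to $-\frac12\partial_t(\omega|z|^2)$, and Lemma 3.1 gives $2\int|a|^2d\nu\le-\frac d{dt}\int f_t^2\,d\nu$. Integration in time yields

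$$
\frac14\int_0^T\!\!\int|z|^2|a|^2\,d\nu\,dt\le72\kappa^2T+\|Zg\|_\infty^2+\frac1{16}.
$$

Put $F=\int_0^Tf_t\,dt\in\mathcal FC_b^3(n)$, so that $F-LF=g-f_T$. For fixed $T$, inequality (4.2) and Jensen's inequality bound $\|Q_2^\gamma D_2F\|_{L^4(\nu)}$ independently of $n$. Letting $n\to\infty$ in (4.6) shows that $\operatorname{dist}(g,\mathcal R)\le e^{-T}$. As $T$ is arbitrary, $g\in\mathcal R$. ∎

**Remark 5.2.** Consider the stochastic differential equation on $U_n\times V_n$ with generator $L^{\Phi_n^m}$. Suppose its drift and its diffusion coefficient $\sqrt{2K}$ are $C^3$ with bounded derivatives of orders one to three. Then the transition semigroup applied to $g$ is a solution with the properties required in Proposition 5.1, by the classical theory of differentiability with respect to initial data [12, Sections 2.8 and 2.9]. This is the regularity provided by the conditions of [10, Remark 4.7], which the coefficients in [10, Section 6] are chosen to satisfy. The conjectured item can therefore be omitted from the hypotheses of that application.
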